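\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weighted estimates for diffeomorphic extensions]{A short proof of the weighted estimates for diffeomorphic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Xu proved that every homeomorphism of the unit circle onto the boundary of an internal chord-arc domain has a diffeomorphic extension whose weighted energies are governed by double integrals of the boundary map and of its inverse. We give a short proof. It rests on an explicit extension whose energy on each concentric circle is known up to a constant factor.
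\end{abstract}

\maketitle

\section{Introduction}

By the Rad\'o--Kneser--Choquet theorem \cite{Duren}, a homeomorphism $\varphi$ of the unit circle $\T$ onto the boundary of a bounded convex domain $\Omega$ extends to a harmonic diffeomorphism of the unit disk $\D$ onto $\Omega$. Its derivatives lie in $L^p$ for $p<2$, and even in weak $L^2$, but not always in $L^2$ \cite{Verchota,IMS}. For $C^1$ targets, Astala, Iwaniec, Martin and Onninen \cite{AIMO} characterized square integrability by a logarithmic double integral of $\varphi^{-1}$. Koskela, Wang and Xu \cite{KWX} obtained versions with logarithmic weights for internal chord-arc targets (see Definition \ref{def:ica}), and Xu \cite{Xu} treated all exponents $p>1$ and power weights.

To state Xu's theorem, let $p>1$ and $\alpha,\lambda\in\R$, and put
\[
\delta(z)=1-|z|,\qquad w(t)=t^\alpha\log^\lambda(2/t),\qquad \Phi(s)=s^p\log^\lambda(e+s).
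\]
The two energies of a map $h:\D\to\Omega$ are
\[
I_1(h)=\int_\D|Dh|^p\,w(\delta)\,dz,\qquad I_2(h)=\int_\D\Phi(|Dh|)\,\delta^\alpha\,dz .
\]
With $\lambda_\Omega$ denoting the internal distance, the two boundary integrals are
\begin{align*}
\cU(\varphi)&=\int_{\T}\int_{\T}\Phi\Big(\frac{\lambda_\Omega(\varphi(\xi),\varphi(\eta))}{|\xi-\eta|}\Big)|\xi-\eta|^\alpha\,|d\eta|\,|d\xi|,\\
\cV(\varphi)&=\int_{\partial\Omega}\Big(\int_{\partial\Omega}\cA\big(|\varphi^{-1}(\xi)-\varphi^{-1}(\eta)|\big)\,|d\eta|\Big)^{p-1}|d\xi|,
\end{align*}
where
\begin{equation}\label{eq:A}
\cA(t)=\int_t^1s^{1-p}w(s)\,ds\quad\text{for }0\le t\le1,\qquad \cA(t)=0\quad\text{for }t>1.
\end{equation}
The constants implicit in $\lesssim$ and $\approx$ depend only on $p,\alpha,\lambda$ and $\Omega$. A finite constant that may also depend on $\varphi$ is written $C_\varphi$.

\begin{theorem}[{\cite[Theorem 1.1]{Xu}}]\label{thm:main}
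Every homeomorphism $\varphi$ of $\T$ onto the boundary of an internal chord-arc Jordan domain $\Omega$ has a diffeomorphic extension $h:\D\to\Omega$ with the following properties for all $p>1$ and $j=1,2$.
\begin{enumerate}
\item If $\alpha>p-2$, or if $\alpha=p-2$ and $\lambda<-1$, then $I_j(h)<\infty$.
\item If $-1<\alpha<p-2$, or if $\alpha=p-2$ and $\lambda\ge-1$, then
\begin{align}
&\cU(\varphi)\lesssim I_j(h)\lesssim\cU(\varphi)+C_\varphi,\label{eq:mainU}\\
&\cV(\varphi)\lesssim I_j(h)^{p-1}\lesssim I_j(h)\qquad\text{when }p\le2,\label{eq:mainV1}\\
&\cV(\varphi)\gtrsim I_j(h)^{p-1}\gtrsim I_j(h)\qquad\text{when }p\ge2.\label{eq:mainV2}
\end{align}
For $p\ne2$ and any such $\alpha,\lambda$, there is a $\varphi$ for which exactly one of $I_j(h)$ and $\cV(\varphi)$ is finite.
\end{enumerate}
Moreover, let $g\in W^{1,1}_{\rm loc}(\D,\R^2)$ be any homeomorphic extension of $\varphi$. Then $I_1(g)=\infty$ if $\alpha<-1$, or if $\alpha=-1$ and $\lambda\ge-1$; and $I_2(g)=\infty$ if $\alpha\le-1$.
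\end{theorem}

Two points of formulation need comment. First, since $\cU(\varphi)>0$, estimate \eqref{eq:mainU} makes $I_j(h)$ and $\cU(\varphi)$ comparable with a constant depending on $\varphi$. Some dependence on $\varphi$ is present in \cite{Xu} as well, and Example \ref{ex:mobius} shows that it is unavoidable. Second, the kernel $\cA$ is printed in \cite{Xu} with $\log_2(1/s)$ in place of $\log(2/s)$, so that the integral diverges at $s=1$ when $\lambda\le-1$. The proofs there use only $s\le1$ and treat the logarithm as comparable to $k$ on $[2^{-k},2^{1-k}]$, which amounts to \eqref{eq:A}. The normalization is immaterial. Any kernel that is comparable to $\cA$ near $0$ and bounded elsewhere on $[0,2]$ gives a comparable value of $1+\cV$, if the inner integral is taken in absolute value.

The proof in \cite{Xu} estimates the harmonic extension by dyadic sums. It uses $A_p$ weights, the Jones factorization, a weighted Orlicz maximal inequality and, for the counterexamples, Cantor-type functions. Later work includes the case $\alpha=\lambda=0$ for homeomorphic extensions onto arbitrary Jordan domains \cite{KOX}, and unweighted Sobolev and Orlicz estimates for dyadic piecewise linear extensions and their inverses \cite{KObi,Zhu}. We know of no other proof of the weighted theorem.

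Our proof uses none of the tools just listed. For $\Omega=\D$ we map each circle $|z|=r$ onto itself by the argument of $\varphi$ mollified at scale $1-r$. This argument is monotone, so its increments bound $|Dh|$ from below as well as from above, and no trace inequality is needed. Thus $I_1$, $I_2$ and $\cU$ all reduce to one integral $E_p$ of $p$-th powers of increments. Jensen's inequality compares $\cV$ with the same integral $E_2$ of squares. The assertions about $\cV$, including the counterexamples, then come from comparing the exponents $p$ and $2$. As in \cite{KWX,Xu}, we pass from $\D$ to $\Omega$ by a known change of variables that does not involve $\varphi$ or the weights (Proposition \ref{prop:G}). This is the only quoted result in the proof beyond basic real analysis.

Several ingredients have earlier sources. Extension by averaging goes back to Beurling and Ahlfors \cite{BA} and, in trace theory, to Gagliardo \cite{Gagliardo}; Kovalev \cite{Kovalev} uses a variant for circle maps. The construction closest to ours is that of Koskela, Li, Zhou and Zhu \cite[Proposition 3.1]{KLZZ}. They build circle-preserving $W^{1,1}$-extensions from mollified arguments, at scales dictated by the modulus of continuity. Lemma \ref{lem:log} is a pointwise form of a splitting applied to dyadic sums in \cite{KWX,Xu}. Those papers also rewrite the integral of $\varphi^{-1}$ by Fubini's theorem, and Jensen's inequality is applied to $\cV$ in the examples of \cite{Xu}. Lemma \ref{lem:non} shortens Xu's argument.

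Section \ref{sec:pre} sets up the tools, Section \ref{sec:proof} proves the theorem, and Section \ref{sec:ex} supplies the examples.

\section{Preliminaries}\label{sec:pre}

We write $\ell$ for length and $|Dh|$ for the operator norm. An extension is always understood to be continuous on $\overline\D$. For two points $a,b$ of a rectifiable Jordan curve, $\ell(a,b)$ is the length of the shorter arc between them.

\begin{definition}\label{def:ica}
Let $\Omega$ be a Jordan domain. The \emph{internal distance} $\lambda_\Omega(a,b)$ is the infimum of the lengths of arcs that join $a$ to $b$ and lie in $\Omega$ apart from their endpoints. The domain is \emph{internal chord-arc} if $\partial\Omega$ is rectifiable and $\ell(a,b)\le C\lambda_\Omega(a,b)$ for some $C$ and all $a,b\in\partial\Omega$.
\end{definition}

\subsection{A change of variables}

The following result is due to V\"ais\"al\"a \cite{Vaisala}. For this formulation see \cite[Section 1]{KO}, and see also \cite[Section 3.2]{KWX}.

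\begin{proposition}\label{prop:G}
For every internal chord-arc Jordan domain $\Omega$ there are a constant $L$ and a homeomorphism $G:\overline\D\to\overline\Omega$, diffeomorphic in $\D$, with $|DG|\le L$ and $|(DG)^{-1}|\le L$.
\end{proposition}

For points $\xi,\eta\in\T$ and arcs $\Gamma\subset\T$ it follows that
\begin{equation}\label{eq:G}
\lambda_\Omega(G(\xi),G(\eta))\approx|\xi-\eta|,\qquad \ell(G(\Gamma))\approx\ell(\Gamma).
\end{equation}
Indeed, $G$ changes lengths of curves in $\D$ by a factor at most $L$, and it is $L$-Lipschitz on $\overline\D$. It remains to check that $s=\ell(G(\Gamma))\gtrsim\ell(\Gamma)$, and we may assume $s<1$. The set $\{r\zeta:\zeta\in\Gamma,\ 1-s<r<1\}$ has area at least $s\,\ell(\Gamma)/2$, and $G$ maps it into a disk of radius $(L+1)s$. Since $|\det DG|\ge L^{-2}$, we get $s\,\ell(\Gamma)\lesssim s^2$.

\subsection{Energies of a measure}

Let $\Gamma(x,t)=\{e^{iy}:x<y\le x+t\}$ for $0<t\le\pi$. For a finite Borel measure $\mu$ on $\T$ and $q\ge1$, define
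\[
M_q(t)=\int_0^{2\pi}\mu(\Gamma(x,t))^q\,dx,\qquad E_q=E_q(\mu)=\int_0^1M_q(t)\,t^{-p}w(t)\,dt .
\]
Note that the weight $t^{-p}w(t)$ is the same for all $q$. Fubini's theorem, and Minkowski's inequality applied to $k$ consecutive arcs, give for $0<t\le1$
\begin{equation}\label{eq:M}
M_1(t)=t\,\mu(\T),\qquad M_q(kt)\le k^qM_q(t)\quad(k=2,3).
\end{equation}
If $\mu(\T)=2\pi$, then H\"older's inequality and the bound $\mu(\Gamma(x,t))\le2\pi$ give
\begin{equation}\label{eq:size}
2\pi t^p\le M_p(t)\le(2\pi)^pt,\qquad\text{and hence}\qquad 1\lesssim E_p\lesssim\cA(0).
\end{equation}
Here $\cA(0)=\int_0^1t^{1+\alpha-p}\log^\lambda(2/t)\,dt$ is finite in case (1) of Theorem \ref{thm:main} and infinite in case (2). In both cases $\alpha>-1$.

\subsection{The logarithmic factor}

Clearly $\Phi(s)\approx\Phi(s')$ whenever $s\approx s'$, and the same holds for $w$ on $(0,1]$. The next lemma exchanges the two logarithms, with an error that is integrable over $(0,1)$.

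\begin{lemma}\label{lem:log}
Let $\alpha>-1$. If $0<t\le1$ and $0\le s\lesssim1/t$, then
\[
\Phi(s)\,t^\alpha+t^{(\alpha-1)/2}\approx s^pw(t)+t^{(\alpha-1)/2}.
\]
\end{lemma}

\begin{proof}
Put $\beta=(1+\alpha)/(4p)$. If $s\ge t^{-\beta}$, then $\log(e+s)\approx\log(2/t)$, so $\Phi(s)t^\alpha\approx s^pw(t)$. If $s<t^{-\beta}$, both $\Phi(s)t^\alpha$ and $s^pw(t)$ are $\lesssim t^{\alpha-p\beta}\log^{|\lambda|}(2/t)\lesssim t^{\alpha-2p\beta}=t^{(\alpha-1)/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first three lemmas concern the disk. In them $\alpha>-1$, and $\varphi:\T\to\T$ is a sense-preserving homeomorphism. Write $\varphi(e^{ix})=e^{if(x)}$, where $f$ is continuous and strictly increasing, $f(x+2\pi)=f(x)+2\pi$, and $0\le f(0)<2\pi$. Then $|f(x)-x|\le4\pi$. Let $\mu$ be the pullback of arc length under $\varphi$, so that
\[
\mu(\Gamma(x,t))=f(x+t)-f(x),\qquad\mu(\T)=2\pi .
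\]

\begin{lemma}\label{lem:I}
There is a $C^\infty$-diffeomorphic extension $h:\D\to\D$ of $\varphi$, independent of $p,\alpha,\lambda$, with $I_1(h)\approx I_2(h)\approx E_p$.
\end{lemma}

\begin{proof}
Fix a smooth function $\rho\ge0$ of integral $1$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. For $0<t\le1$ set
\[
u(x,t)=\frac1t\int_\R\rho\Big(\frac{y-x}t\Big)f(y)\,dy .
\]
Then $u$ is smooth, $u-x$ is $2\pi$-periodic in $x$ and bounded by $4\pi+1$, and $u(\cdot,t)\to f$ uniformly as $t\to0$. Differentiating and integrating by parts, we find
\[
u_x=\frac1t\int_\R\rho\Big(\frac{y-x}t\Big)\,df(y),\qquad
u_t=\frac1t\int_\R\frac{y-x}t\,\rho\Big(\frac{y-x}t\Big)\,df(y).
\]
Since $df$ is a positive measure, $|u_t|\le u_x$ and
\begin{equation}\label{eq:ux}
0<\frac{f(x+t/2)-f(x-t/2)}t\lesssim u_x\lesssim\frac{f(x+t)-f(x-t)}t\le\frac{2\pi}t .
\end{equation}

Fix a smooth $\kappa:[0,1]\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ near $1$. Define
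\[
h(re^{ix})=re^{i\theta(x,t)},\qquad\text{where}\quad t=1-r,\quad\theta=x+\kappa(t)(u-x).
\]
Then $h$ is smooth in $\D$, is the identity near $0$, and has boundary values $\varphi$. As $\theta_x=1-\kappa+\kappa u_x>0$, it maps each circle $|z|=r$ bijectively onto itself. In the orthonormal polar frames,
\[
Dh=\begin{pmatrix}1&0\\-r\theta_t&\theta_x\end{pmatrix},
\]
so $h$ is a diffeomorphism of $\D$. We have $|\theta_t|=|\kappa'(t)(u-x)+\kappa u_t|\lesssim1+u_x$, and $u_x\lesssim1$ where $\kappa\ne1$. Therefore
\begin{equation}\label{eq:Dh}
|Dh|\approx1+u_x .
\end{equation}
By \eqref{eq:ux}, \eqref{eq:M} and \eqref{eq:size},
\begin{equation}\label{eq:circle}
\int_0^{2\pi}|Dh(re^{ix})|^p\,dx\approx1+t^{-p}M_p(t)\approx t^{-p}M_p(t).
\end{equation}
Integration in polar coordinates gives
\[
I_1(h)\approx\int_0^1(1-t)\,M_p(t)\,t^{-p}w(t)\,dt\approx E_p .
\]
The factor $1-t$ can be dropped because the rest of the integrand is comparable to $1$ on $[\frac12,1]$.

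Finally, $1\lesssim|Dh|\lesssim1/\delta$ by \eqref{eq:ux} and \eqref{eq:Dh}. The upper bound and Lemma \ref{lem:log} give $1+I_2(h)\approx1+I_1(h)$. The lower bound gives $I_1(h),I_2(h)\gtrsim1$. Hence $I_2(h)\approx I_1(h)$.
\end{proof}

\begin{lemma}\label{lem:V}
If $p\le2$, then $\cV(\varphi)\lesssim E_2^{\,p-1}\lesssim E_p^{\,p-1}$. If $p\ge2$, both inequalities are reversed.
\end{lemma}

\begin{proof}
Let $v(\xi)=\int\cA(|\xi-\eta|)\,d\mu(\eta)$, so that $\cV(\varphi)=\int v^{p-1}\,d\mu$. Let $N(t)$ be the $\mu\times\mu$-measure of $\{(\xi,\eta):|\xi-\eta|<t\}$. By Fubini's theorem,
\[
\int v\,d\mu=\int_0^1tN(t)\,t^{-p}w(t)\,dt,\qquad
M_2(t)=\iint\big(t-\ell(\xi,\eta)\big)_+\,d\mu(\xi)\,d\mu(\eta)\quad(t\le\pi).
\]
Since $|\xi-\eta|\le\ell(\xi,\eta)\le2|\xi-\eta|$, the second identity and \eqref{eq:M} give
\[
M_2(t)\le tN(t)\le M_2(3t)\le9M_2(t)\qquad(0<t\le1).
\]
Thus $\int v\,d\mu\approx E_2$. If $p\le2$, Jensen's inequality yields $\cV(\varphi)\lesssim E_2^{\,p-1}$, and $E_2\lesssim E_p$ because $\mu(\Gamma(x,t))\le2\pi$. If $p\ge2$, both steps reverse.
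\end{proof}

\begin{lemma}\label{lem:U}
We have $\cU(\varphi)\lesssim E_p\lesssim\cU(\varphi)+C_\varphi$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to integrate over the pairs $\xi=e^{ix}$, $\eta=e^{i(x+t)}$ with $0<t\le\pi$. Put $m=f(x+t)-f(x)$. Then $|\xi-\eta|\approx t$ and $\lambda_\D(\varphi(\xi),\varphi(\eta))=2\sin(m/2)$. The range $t\ge1$ contributes at most a constant to $\cU(\varphi)$. So Lemma \ref{lem:log}, with $s=\sin(m/2)/t$, gives
\[
1+\cU(\varphi)\approx1+\int_0^1\int_0^{2\pi}\sin^p(m/2)\,dx\ t^{-p}w(t)\,dt .
\]
As $\sin(m/2)\le m$ and $E_p\gtrsim1$, the first inequality follows. For the second, use uniform continuity to choose $t_0\in(0,1)$ such that $m\le\pi$ whenever $t\le t_0$. For these $t$ we have $m\le\pi\sin(m/2)$. By \eqref{eq:size}, the range $t\ge t_0$ contributes at most $(2\pi)^p\cA(t_0)<\infty$ to $E_p$.
\end{proof}

The last assertion of the theorem needs no assumption on the target.

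\begin{lemma}\label{lem:non}
Let $\alpha,\lambda\in\R$, and let $g\in W^{1,1}_{\rm loc}(\D,\R^2)$ be continuous on $\overline\D$ with $g(1)\ne g(-1)$. If $\int_0^1w(t)\,dt=\infty$, then $I_1(g)=\infty$. If $\alpha\le-1$, then $I_2(g)=\infty$.
\end{lemma}

\begin{proof}
Choose $c>0$ such that $|g(r)-g(-r)|\ge4\pi c$ for all $r$ near $1$. For almost every such $r$, the map $g$ is absolutely continuous on $|z|=r$, and $\int_0^{2\pi}|Dg(re^{ix})|\,dx\ge4\pi c$. Since $p>1$, there is $c'>0$ with $\min\{s^p,\Phi(s)\}\ge c'(s-c)$ for all $s\ge0$. Hence
\[
\int_0^{2\pi}|Dg(re^{ix})|^p\,dx\ge2\pi cc',\qquad\int_0^{2\pi}\Phi(|Dg(re^{ix})|)\,dx\ge2\pi cc' .
\]
Multiply these by $r\,w(1-r)$ and $r(1-r)^\alpha$, respectively, and integrate in $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Take $G$ from Proposition \ref{prop:G}. Replacing $G(z)$ by $G(\bar z)$ if necessary, we may assume that $\varphi_0=G^{-1}\circ\varphi$ is sense-preserving. Let $h_0$ be its extension from Lemma \ref{lem:I}, and put $h=G\circ h_0$. The chain rule and \eqref{eq:G} give
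\[
I_j(h)\approx I_j(h_0)\approx E_p,\qquad\cU(\varphi)\approx\cU(\varphi_0),\qquad\cV(\varphi)\approx\cV(\varphi_0),
\]
where $E_p$ is formed from $\varphi_0$. Part (1) now follows from \eqref{eq:size}. Lemma \ref{lem:U} gives \eqref{eq:mainU}, and Lemma \ref{lem:V} together with $E_p\gtrsim1$ gives \eqref{eq:mainV1} and \eqref{eq:mainV2}. For the rest of part (2), compose the map of Example \ref{ex:sharp} with $G$. The final assertion is Lemma \ref{lem:non}, because $\int_0^1w=\infty$ exactly when $\alpha<-1$, or $\alpha=-1$ and $\lambda\ge-1$.
\end{proof}

\begin{remark}
For $\Omega=\D$, Xu \cite[Theorem 3.1]{Xu} obtains the estimates for the harmonic extension $H$ of $\varphi$. This is not needed for Theorem \ref{thm:main}, but it too can be proved circle by circle. Keep the setting of Lemma \ref{lem:I}, and let $t=1-r\le\frac12$ and $m(x)=f(x+t)-f(x)$. The Poisson kernel satisfies $P_r(y)\approx t/(t^2+y^2)$ for $|y|\le\pi$, and the angular derivative of $H$ is
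\[
H_x(re^{ix})=i\int_{x-\pi}^{x+\pi}P_r(x-y)\,e^{if(y)}\,df(y).
\]
Since $P_r$ varies by a bounded factor on intervals of length $t$, we have $|H_x|\lesssim P_r*m/t$. Moreover, $rH_r$ is the conjugate function of $H_x$, and conjugation is bounded on $L^p(\T)$ by M.~Riesz's theorem \cite{Riesz}. So the upper bound in \eqref{eq:circle} holds for $H$. Next choose $\tau\in(0,\frac12]$ with $|f(y)-f(x)|\le1$ for $|y-x|\le\tau$. For $t\le\tau$,
\[
|H_x(re^{ix})|\ge\int_{x-\pi}^{x+\pi}P_r(x-y)\cos\big(f(y)-f(x)\big)\,df(y)\ge c\,\frac{m(x)}t-\frac C\tau
\]
with absolute constants $c,C>0$. Also $|DH|\lesssim1/\delta$ in $\D$, as $H$ is bounded and harmonic. Integrating and using Lemma \ref{lem:log}, we get $I_j(H)\lesssim E_p\lesssim I_j(H)+C_\varphi$. Hence $H$ satisfies the same estimates as $h$, with constants depending on $\varphi$.
\end{remark}

\section{Examples}\label{sec:ex}

The first example completes part (2) of Theorem \ref{thm:main}. It separates $E_p$ from $E_2$ by the usual device of summing ever more concentrated bumps.

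\begin{example}\label{ex:sharp}
Let $p\ne2$, and let $\alpha,\lambda$ be as in Theorem \ref{thm:main}\,(2). There is a sense-preserving homeomorphism $\varphi:\T\to\T$ whose extension $h$ from Lemma \ref{lem:I} satisfies, for $j=1,2$,
\[
\cV(\varphi)<\infty=I_j(h)\quad\text{if }p<2,\qquad I_j(h)<\infty=\cV(\varphi)\quad\text{if }p>2 .
\]
\end{example}

\begin{proof}
Let $a=\min\{p,2\}$ and $b=\max\{p,2\}$. A measure of mass $2\pi$ with positive density is the pullback of arc length under a sense-preserving homeomorphism of $\T$. By Lemmas \ref{lem:I} and \ref{lem:V} and homogeneity, it suffices to find a finite measure $\mu$ with positive density such that $E_a(\mu)=\infty$ and $E_b(\mu)<\infty$.

For $0<\eps\le\frac12$, let $\nu_\eps$ be the uniform probability measure on an arc of length $\eps/2$. If $t\ge\eps$, then $\Gamma(x,t)$ contains this arc for a set of $x$ of measure at least $t/2$. Hence
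\[
E_a(\nu_\eps)\ge\tfrac12\cA(\eps).
\]
On the other hand, $\nu_\eps(\Gamma(x,t))\le\min\{1,2t/\eps\}$ and $b\ge p$, so \eqref{eq:M} gives $M_b(t)\le t\min\{1,2t/\eps\}^{p-1}$. Since $\alpha>-1$, we have $\int_0^\eps w\lesssim\eps w(\eps)\approx\int_\eps^{2\eps}w$. Therefore
\[
E_b(\nu_\eps)\le\cA(\eps)+(2/\eps)^{p-1}\int_0^\eps w(t)\,dt\lesssim\cA(\eps).
\]

Because $\cA(0)=\infty$, we can choose $\eps_n\in(0,\frac12]$ with $\cA(\eps_n)=2^{n(a+b)/2}\cA(\frac12)$. Let $\sigma$ be arc length, for which $E_b(\sigma)\le2\pi\int_0^1w<\infty$, and put
\[
\mu=\sigma+\sum_{n=1}^\infty2^{-n}\nu_{\eps_n}.
\]
Then $E_a(\mu)\ge2^{-na}E_a(\nu_{\eps_n})\gtrsim2^{n(b-a)/2}$ for every $n$, so $E_a(\mu)=\infty$. By Minkowski's inequality,
\[
E_b(\mu)^{1/b}\le E_b(\sigma)^{1/b}+\sum_{n=1}^\infty2^{-n}E_b(\nu_{\eps_n})^{1/b}\lesssim1+\sum_{n=1}^\infty2^{-n(b-a)/(2b)}<\infty.\qedhere
\]
\end{proof}

\begin{example}\label{ex:mobius}
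The constant $C_\varphi$ cannot be removed from Theorem \ref{thm:main}, whichever extension is used. Take $\Omega=\D$, $p=2$, $\alpha=\lambda=0$, and $\varphi_c(z)=(z-c)/(1-cz)$ with $0<c<1$. The identity
\[
|\varphi_c(\xi)-\varphi_c(\eta)|^2=|\varphi_c'(\xi)|\,|\varphi_c'(\eta)|\,|\xi-\eta|^2
\]
gives $\cU(\varphi_c)=4\pi^2$. As $c\to1$, we have $\varphi_c^{-1}\to1$ on $\T\setminus\{-1\}$, so $\cV(\varphi_c)\to\infty$ by Fatou's lemma. Thus $\cV\lesssim I_j\lesssim1+\cU$ cannot hold uniformly in $\varphi$.
\end{example}

\end{document}
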